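# A short proof that DEL model checking is PSPACE-hard for two agents and semi-private announcements

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Haan and van de Pol showed that model checking for dynamic epistemic logic (DEL) is PSPACE-hard with two agents, three propositional variables, single-pointed S5 models, and only semi-private announcements as updates. We give a self-contained proof of about one page. It starts from a fixed model in which both agents are completely ignorant, and it uses a single scheme of announcements. A small variation gives hardness with one variable and a fixed initial model of two worlds.

## 1. Introduction

### Previous results

DEL model checking is PSPACE-complete, as shown by Aucher and Schwarzentruber [1]. The lower bound has since been obtained under several restrictions:

- Van Eijck and Schwarzentruber [6] obtain it for two agents and S5 models, using multi-pointed event models.
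- Bolander, Jensen and Schwarzentruber [5] obtain it for single-pointed models that need not be S5.
- Van de Pol, van Rooij and Szymanik [8] obtain it for single-pointed S5 models, using an unbounded number of agents.

De Haan and van de Pol combined these restrictions. Their strongest result is the following, which also implies their Theorem 3 on general two-agent updates.

**Theorem 1** ([7, Theorem 4]). *It is PSPACE-hard to decide whether*

$$M,w\models[E_1,e_1]\cdots[E_m,e_m]\chi,$$

*even when*

- *there are only two agents;*
- *$(M,w)$ is a single-pointed S5 model;*
- *every $(E_i,e_i)$ is a single-pointed semi-private announcement, without postconditions;*
- *$\chi$ has no update modalities; and*
- *the whole instance uses only three propositional variables.*

I know of no proof of this theorem other than the one in [7]. Behnke, Gattinger, Ghosh and Wang [3] recently gave a short PSPACE-hardness proof for symbolically represented models. That is a different problem, and their reduction uses unboundedly many agents and variables.

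### What is new

Section 3 gives a much simpler proof of Theorem 1.

The proof in [7] represents Boolean variables by chains of worlds of different lengths. A second family of chains acts as a counter that records which quantifier is being evaluated. The reduction is first carried out with five-event models, and each of these is then simulated by three semi-private announcements and further chains.

We remove this machinery with two observations.

1. **Each announcement can be about the previous one.** Its outcome is then definable by a formula of linear length. This produces any number of readable bits from a fixed initial model.
2. **Two agents can copy an assignment back and forth**, extending it by one bit each time. This evaluates the quantifiers without a counter.

For a quantified Boolean formula with $n$ variables, the reductions compare as follows.

| | Proof in [7] | Section 3 |
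|---|---|---|
| Initial model | $4n$ chains, $\Theta(n^2)$ worlds | fixed, 8 worlds |
| Announcements | $3n$, from three schemes | $2n$, from one scheme |
| Intermediate reduction | five-event models | none |
| Main induction | at worlds satisfying a four-part invariant | at all worlds |

The proof also shows more than Theorem 1, because the initial model is fixed and the announcements depend only on $n$. Section 4, which is not needed for Theorem 1, strengthens this further.

**Theorem 2.** *Theorem 1 holds with a single propositional variable and with $(M,w)$ a fixed model of two worlds.*

The only external fact used in either proof is the PSPACE-hardness of evaluating quantified Boolean formulas [10]. We do not treat the separate one-agent results of [7].

### Borrowed ideas

Creating one bit per update and expressing quantifiers by knowledge operators follows [8]. Announcements with one trivial precondition are already used in [7]. We describe models by constrained bit strings of which each agent sees a part, as in the knowledge structures of [4]. The chain of messages about messages resembles Rubinstein's electronic mail game [9]. The copying step is a form of the familiar reuse of variables in two-variable logic.

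## 2. Definitions

The agents are $0$ and $1$. An *S5 model* consists of a set of worlds, a valuation of the propositional variables at each world, and an equivalence relation $\sim_c$ for each agent $c$. If $v\sim_c w$, we say that at $w$ agent $c$ *considers $v$ possible*.

Epistemic formulas are built from variables using Boolean connectives and the operators $K_c$. The formula $K_c\varphi$ holds at $w$ if $\varphi$ holds at every $v\sim_c w$. We write $\hat K_c$ for $\neg K_c\neg$.

A *semi-private announcement of $\varphi_0$ or $\varphi_1$ to agent $c$* is an event model $E$ with two events, $0$ and $1$, whose preconditions are $\varphi_0$ and $\varphi_1$. Agent $c$ distinguishes the two events, and the other agent does not. As in [7], the preconditions need not exclude each other.

The *product update* $M\otimes E$ [2] has as worlds the pairs $(w,e)$ with $M,w\models\varphi_e$. The pair $(w,e)$ inherits the valuation of $w$. Two pairs are indistinguishable for an agent if both their worlds and their events are. Finally, $M,w\models[E,e]\varphi$ means that if $M,w\models\varphi_e$, then $M\otimes E,(w,e)\models\varphi$.

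**Convention.** Agent names and the subscripts of $K$, $\hat K$ and $q$ are read modulo 2. Thus "agent $i$" means agent $i \bmod 2$. All other subscripts are ordinary integers.

## 3. Proof of Theorem 1

### Step 1: creating private bits

The three variables are $q_0,q_1,z$. The worlds of $M$ are their eight valuations, and both relations are universal. The designated world $w_0$ makes all three variables false. Define

$$\beta_0=z,\qquad \theta_i=\neg(q_i\wedge\beta_{i-1}),\qquad \beta_i=K_i\theta_i\qquad(i\ge1).$$

Let $E_i$ be the semi-private announcement of $\top$ or $\theta_i$ to agent $i$. Its designated event is $0$, which has precondition $\top$.

We now describe the updated models explicitly, writing $s_i$ for the event of $E_i$. Let $N_k$ be the following model.

- Its worlds are the bit strings $(q_0,q_1,s_0,s_1,\dots,s_k)$ that satisfy, for $1\le i\le k$, the constraint
$$\neg(q_i\wedge s_{i-1}\wedge s_i).\tag{$C_i$}$$
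- The variables $q_0,q_1,z$ take the values of the first three bits.
- For $1\le i\le k$, the bit $s_i$ is *seen* by agent $i$ only. Nobody sees $q_0,q_1,s_0$.
- Two worlds are indistinguishable for an agent if they agree on all bits she sees.

**Lemma 3.** *For every $k\ge0$:*

*(a) For $0\le i\le k$, the formula $\beta_i$ holds at a world of $N_k$ if and only if $s_i=1$ there.*

*(b) $M\otimes E_1\otimes\cdots\otimes E_k=N_k$.*

*Proof.* (a) Fix $k$ and use induction on $i$. The case $i=0$ holds by definition. For $i\ge1$, the induction hypothesis says that $\theta_i$ expresses $\neg(q_i\wedge s_{i-1})$ throughout $N_k$.

Suppose $s_i=1$. Every world that agent $i$ considers possible also has $s_i=1$, and so satisfies $\theta_i$ by $(C_i)$. Hence $\beta_i$ holds.

Suppose $s_i=0$. Keep the bits that agent $i$ sees, set $q_i=s_{i-1}=1$, and set all remaining bits to $0$. The resulting string satisfies every constraint $(C_j)$:

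- if $j$ and $i$ have different parity, then $q_j=0$;
- if $j=i$, then $s_j=0$;
- otherwise $s_{j-1}=0$.

So it is a world. Agent $i$ considers it possible, and $\theta_i$ fails there. Hence $\beta_i$ fails.

(b) We have $N_0=M$. For $k\ge 1$, apply (a) to $N_{k-1}$. It shows that the worlds of $N_{k-1}\otimes E_k$ are the pairs $(w,s_k)$ such that $s_k=0$ or $w$ satisfies $\neg(q_k\wedge s_{k-1})$. This condition is $(C_k)$. The valuation is inherited, and only agent $k$ sees the new bit. So $N_{k-1}\otimes E_k=N_k$. ∎

### Step 2: evaluating the quantifiers

It is PSPACE-hard to decide the truth of

$$\Phi=\exists x_1\forall x_2\cdots\exists x_{n-1}\forall x_n\,\psi(x_1,\dots,x_n),$$

where $n$ is even and $\psi$ is propositional [10]. Put

$$G_n=\psi,\qquad G_j=\exists x_{j+1}\,\neg G_{j+1}\qquad(0\le j<n).$$

The free variables of $G_j$ are among $x_1,\dots,x_j$. Since $\neg\exists x\,\neg$ means $\forall x$, the sentence $G_0$ is equivalent to $\Phi$.

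We work in $N_{2n}$. Call the $n$ bits that an agent sees her *register*. Agent $1$ has register $(s_1,s_3,\dots,s_{2n-1})$, and agent $0$ has register $(s_2,s_4,\dots,s_{2n})$. Every pair of register values occurs at some world, because setting $q_0=q_1=0$ satisfies all constraints. Define

$$\chi_n=\psi(\beta_2,\beta_4,\dots,\beta_{2n}),$$

$$\chi_j=\hat K_j\Big(\bigwedge_{\ell=1}^{j}(\beta_{2\ell-1}\leftrightarrow\beta_{2\ell})\ \wedge\ \neg\chi_{j+1}\Big)\qquad(0\le j<n).$$

By Lemma 3(a), the big conjunction says that the two registers agree on their first $j$ bits. For $j=0$ it is $\top$.

**Lemma 4.** *For $0\le j\le n$, the formula $\chi_j$ holds at a world of $N_{2n}$ if and only if the first $j$ bits of agent $j$'s register satisfy $G_j$.*

*Proof.* Use downward induction on $j$. The case $j=n$ follows from Lemma 3(a), since $n$ is even.

Let $j<n$, and let $u$ be the first $j$ bits of agent $j$'s register. Across the worlds that agent $j$ considers possible, her own register is fixed, while the register of agent $j+1$ takes every value. The big conjunction selects the values that begin with $u$. By the induction hypothesis, $\chi_j$ therefore holds if and only if $G_{j+1}(u,b)$ is false for some bit $b$. This is the definition of $G_j(u)$. ∎

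All designated events have precondition $\top$. So Lemma 3(b) and Lemma 4 with $j=0$ give

$$M,w_0\models[E_1,0]\cdots[E_{2n},0]\,\chi_0\quad\Longleftrightarrow\quad\Phi\text{ is true}.$$

Each $\beta_i$ and $\theta_i$ has length $O(i)$. Each $\chi_j$ contains $\chi_{j+1}$ once. The biconditionals are not nested, so expanding them costs only a constant factor. Written out in full, the instance thus has size $O(n^3+n|\psi|)$ and is computable in polynomial time. It meets all the restrictions of Theorem 1. ∎

## 4. Proof of Theorem 2

Let $M'$ have two worlds, with the single variable $p$ true at exactly one of them. Both relations are universal, and either world may be designated. Now $q_1$ abbreviates $p$, and $q_0$ abbreviates $\neg p$.

Two adjustments are needed. The variable $z$ is gone, so an extra announcement will create the bit $s_0$. We also can no longer set $q_0=q_1=0$, so we will space out the register bits.

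### The bits

Redefine $\beta_i=K_i\theta_i$ for all $i\ge0$, where

$$\theta_i=\begin{cases}q_1&\text{if } i=0,\\ \neg(q_i\wedge\beta_{i-1})&\text{if } i\text{ is odd},\\ \neg(q_i\wedge\beta_{i-1})\wedge\neg\beta_0&\text{if } i\ge2\text{ is even}.\end{cases}$$

These formulas have length $O(i+1)$. For $i\ge0$, let $E_i$ announce $\top$ or $\theta_i$ to agent $i$.

Define $N'_k$ like $N_k$, with two differences. First, agent $0$ now sees $s_0$. Second, besides $(C_1),\dots,(C_k)$, the worlds must satisfy $q_0\ne q_1$ and

$$\text{if } s_0=1,\text{ then } q_1=1\text{ and } s_i=0\text{ for all even } i \text{ with } 2\le i\le k.\tag{$D$}$$

**Claim.** In $N'_k$, for $0\le i\le k$, the formula $\beta_i$ holds if and only if $s_i=1$.

Use induction on $i$. If $s_i=1$, the constraints and the induction hypothesis force $\theta_i$ at every world that agent $i$ considers possible. If $s_i=0$, we exhibit a world that she considers possible and where $\theta_i$ fails.

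- **$i=0$.** Keep the even-indexed $s$-bits, set the odd-indexed ones to $0$, and put $q_0=1$, $q_1=0$. No two adjacent $s$-bits are both $1$, and $s_0=0$, so this is a world.
- **$i$ odd.** Use the string from Lemma 3(a). It satisfies $(D)$, because $q_1=1$ and exactly one even-indexed $s$-bit is $1$.
- **$i\ge2$ even and $s_0=0$.** Use the string from Lemma 3(a). It satisfies $(D)$, because $s_0$ remains $0$.
- **$i\ge2$ even and $s_0=1$.** Here $\beta_0$ holds, so $\theta_i$ fails at the given world itself.

This proves the claim.

By definition, $M'\otimes E_0=N'_0$. For $k\ge1$, the claim shows that updating $N'_{k-1}$ with $E_k$ adds a bit $s_k$, seen by agent $k$, subject to $(C_k)$ and, if $k$ is even, to $\neg(s_0\wedge s_k)$. These are exactly the new constraints of $N'_k$. Hence

$$M'\otimes E_0\otimes\cdots\otimes E_k=N'_k.$$

### The quantifiers

Work in $N'_{6n}$, and let $I=\{3,6,9,\dots,6n\}$. Agent $1$'s register is now $(s_3,s_9,\dots,s_{6n-3})$, and agent $0$'s is $(s_6,s_{12},\dots,s_{6n})$. Call a world *clean* if all other $s$-bits are $0$. By the claim, the clean worlds are defined by

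$$\gamma=\bigwedge_{0\le i\le 6n,\ i\notin I}\neg\beta_i.$$

Every pair of register values occurs at a clean world, since the required string has $s_0=0$ and no two adjacent $s$-bits equal to $1$. Two clean worlds are indistinguishable for an agent exactly when they give her the same register.

Define $\chi_j$ as in Section 3, but replace each $\beta_i$ by $\beta_{3i}$ and add the conjunct $\gamma$ inside the leading $\hat K_j$ when $j<n$. These operators now range over clean worlds only. By the two facts just noted, the proof of Lemma 4 applies word for word at clean worlds.

The designated world of $N'_{6n}$ has all $s$-bits equal to $0$, so it is clean. Thus

$$[E_0,0]\cdots[E_{6n},0]\,\chi_0$$

holds at the designated world of $M'$ if and only if $\Phi$ is true. The size is again $O(n^3+n|\psi|)$. ∎

## 5. Remarks

**Completeness and more agents.** DEL model checking is in PSPACE [1], so both restricted problems are PSPACE-complete. Both theorems extend to any larger number of agents: give the extra agents universal relations in all models and event models.

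**Two worlds are necessary**, unless P = PSPACE. If the initial model has one world, then all worlds of all updated models share one valuation. Since the relations are reflexive, every precondition and the final formula can be evaluated in polynomial time by erasing their knowledge operators.

**Overlapping preconditions are necessary**, unless P = PSPACE. If the two preconditions of every announcement exclude each other, no update increases the number of worlds. The updated models can then be computed explicitly in polynomial time.

## References

[1] G. Aucher and F. Schwarzentruber. On the complexity of dynamic epistemic logic. *TARK 2013*. arXiv:1310.6406.

[2] A. Baltag, L. S. Moss and S. Solecki. The logic of public announcements, common knowledge, and private suspicions. *TARK 1998*.

[3] G. Behnke, M. Gattinger, A. Ghosh and H. Wang. Comparing state-representations for DEL model checking. *TARK 2025*, EPTCS 437, 233–250. arXiv:2511.22382.

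[4] J. van Benthem, J. van Eijck, M. Gattinger and K. Su. Symbolic model checking for dynamic epistemic logic: S5 and beyond. *Journal of Logic and Computation* 28(2) (2018), 367–402.

[5] T. Bolander, M. H. Jensen and F. Schwarzentruber. Complexity results in epistemic planning. *IJCAI 2015*.

[6] J. van Eijck and F. Schwarzentruber. Epistemic probability logic simplified. *Advances in Modal Logic* 10 (2014).

[7] R. de Haan and I. van de Pol. On the computational complexity of model checking for dynamic epistemic logic with S5 models. *Journal of Applied Logics* 8(3) (2021), 621–658. Theorem numbers refer to arXiv:1805.09880.

[8] I. van de Pol, I. van Rooij and J. Szymanik. Parameterized complexity results for a model of theory of mind based on dynamic epistemic logic. *TARK 2015*. arXiv:1606.07526.

[9] A. Rubinstein. The electronic mail game: strategic behavior under "almost common knowledge". *American Economic Review* 79 (1989), 385–391.

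[10] L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. *STOC 1973*, 1–9.
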